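\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\gess}{\mathfrak g^{\rm ess}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\noindent{\LARGE\bf A short proof of the group classification\\
of linear evolution equations\par}

\vspace{5mm}\noindent\hspace*{10mm}\parbox{140mm}{\small
We give a short, self-contained proof of the theorem of Bihlo and Popovych
that classifies the Lie symmetries of (1+1)-dimensional linear evolution
equations of any order $r>2$. One invariant condition on the coefficients
divides the class into two parts. In the first part the determining equations
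decouple. In the second they reduce to first-order Euler equations.
No classification of Lie algebras is used, and no commutator is computed.
The proof also gives exact maximality conditions and restores a sign that the
known list needs for real equations of even order.}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix an integer $r>2$ and consider the class of equations
\begin{equation}\label{eq:class}
\mathcal L_A\colon\quad u_t=u_r+\sum_{l=0}^{r-2}A^l(t,x)u_l,
\end{equation}
where $u_k=\p^ku/\p x^k$ and $A=(A^0,\dots,A^{r-2})$.
This is the standard reduced form of a linear evolution equation of order~$r$;
see Remark~\ref{rem:general}. Its group classification consists in finding
the Lie symmetries of every~$\mathcal L_A$, up to point transformations
between equations of the class.

The analogous problem in order two is classical~\cite{Ovs}.
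G\"ung\"or, Lahno and Zhdanov~\cite{GLZ} treated $r=3$
(see~\cite{BG} for the corrected table), and Huang, Qu and Zhdanov~\cite{HQZ}
treated $r=4$. They first normalize one symmetry and then study the resulting
subclasses, which overlap. Bihlo and Popovych~\cite[Theorem~15]{BP} solved the
problem for every $r>2$ by classifying those subalgebras of an
infinite-dimensional Lie algebra that can occur as symmetry algebras.
Their theorem is used, for instance, in the recent paper~\cite{BL},
and we know of no other proof of it for general~$r$.

The proof below starts from the coefficients. We ask whether
\begin{equation}\label{eq:C}
A^0_{xx}=A^1_{xx}=0,\qquad A^2_x=\dots=A^{r-2}_x=0.
\end{equation}
If so, $A^1$ can be removed, and the determining equations decouple.
If not, an equation with a nontrivial symmetry can be made time-independent.
A further symmetry then forces a pole in one of the coefficients,
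and this pole determines the whole algebra.

Several ingredients are known. Propositions~\ref{pro:groupoid}
and~\ref{pro:det} are results of~\cite{BP}, and the first step towards them,
$\tilde t=T(t)$, holds for all evolution equations of order at least
two~\cite{KS,Mag}. We prove them directly, so that nothing is imported from
these papers. Straightening a symmetry as in Lemma~\ref{lem:straight} is used
in~\cite{BP,GLZ}, and the decoupled system~\eqref{eq:decoupled} appears for
$r=3$ in~\cite[Section~3]{GLZ}. Freezing a variable in the determining equations
is the basic step of the furcate splitting of Nikitin and
Popovych~\cite{NP,OBP}. Choosing different gauges in different cases is
advocated in~\cite{IPS}.

Throughout, $l=0,\dots,r-2$ and $j=2,\dots,r-2$, the symbol $\delta$ is the
Kronecker delta, and repeated indices are not summed. Functions are smooth or
analytic over~$\mathbb R$, or holomorphic over~$\mathbb C$.
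As usual, the classification is local and concerns generic points.
Precisely, we show that every nonempty open set of the $(t,x)$-domain contains
a smaller one on which the asserted normal form holds, with an algebra that does
not grow under further shrinking. We therefore shrink domains freely.
Each alternative in the proof is to be read as follows: either the property holds
on some nonempty open subset, to which we pass, or it holds on none.

Section~\ref{sec:groupoid} describes the point transformations within the
class, and Section~\ref{sec:det} derives the determining equations.
The theorem is stated and proved in Section~\ref{sec:class}.
Section~\ref{sec:concl} compares the proof with the earlier ones.

\section{Equivalence groupoid}\label{sec:groupoid}

\begin{proposition}\label{pro:groupoid}
A point transformation maps $\mathcal L_A$ to $\mathcal L_{\tilde A}$
if and only if it has the form
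\begin{equation}\label{eq:trans}
\tilde t=T(t),\quad \tilde x=X^1(t)x+X^0(t),\quad
\tilde u=U^1(t)\big(u+h(t,x)\big),
\end{equation}
where $T_t=(X^1)^r$, $X^1U^1\ne0$, the function $h$ solves $\mathcal L_A$, and
\begin{equation}\label{eq:law}
\tilde A^l=(X^1)^{l-r}\big(A^l-\delta_{l1}(\alpha x+\beta)-\delta_{l0}\gamma\big),
\qquad
\alpha:=\frac{X^1_t}{X^1},\quad \beta:=\frac{X^0_t}{X^1},\quad
\gamma:=-\frac{U^1_t}{U^1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $(\tilde t,\tilde x,\tilde u)=(T,X,U)$ be functions of $(t,x,u)$.
In terms of total derivatives, $\D_{\tilde x}=p\D_t+q\D_x$, where
$p=-\D_xT/J$, $q=\D_tT/J$ and $J=\D_tT\,\D_xX-\D_xT\,\D_tX$.
The chain rule reads
\[
\D_iU=\tilde u_{\tilde t}\,\D_iT+\tilde u_1\D_iX,\quad i\in\{t,x\}.
\]
The factor $\mu:=U_u-\tilde u_{\tilde t}T_u-\tilde u_1X_u$ does not vanish,
since otherwise
$\mathrm dU=\tilde u_{\tilde t}\,\mathrm dT+\tilde u_1\mathrm dX$.
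Differentiating the chain rule with respect to $u_t$ and $u_1$ gives
$\p\tilde u_1/\p u_t=\mu p$ and $\p\tilde u_1/\p u_1=\mu q$.
Hence $\p_t^ru$ and $u_r$ enter $\tilde u_r=\D_{\tilde x}^{r-1}\tilde u_1$ with
the coefficients $\mu p^r$ and $\mu q^r$. The other terms
of~$\mathcal L_{\tilde A}$ have order less than~$r$.

The equation $\mathcal L_A$ does not constrain $\p_t^ru$, so $p=0$.
Thus $T=T(t)$, $q=1/\D_xX$ and
$T_t\tilde u_{\tilde t}=\mu u_t+U_t-\tilde u_1X_t$.
Substitute for $u_t$ from $\mathcal L_A$ and collect the coefficients of~$u_r$
in~$\mathcal L_{\tilde A}$. This gives $(X_x+X_uu_1)^r=T_t$, so
$X=X^1(t)x+X^0(t)$ with $(X^1)^r=T_t$. Now $\mathcal L_{\tilde A}$ becomes
\begin{equation}\label{eq:U}
\D_tU=\D_x^rU+\sum_l(X^1)^{r-l}\tilde A^l\,\D_x^lU+(\alpha x+\beta)\D_xU.
\end{equation}
Since $r>2$, the derivative $u_{r-1}$ occurs only in $\D_x^rU$, where its
coefficient is $r\D_xU_u$. Therefore $U_u=U^1(t)$, that is, $U=U^1(u+h)$.
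For such~$U$, equation~\eqref{eq:U} is a linear homogeneous equation for $u+h$.
It is equivalent to~$\mathcal L_A$ exactly when \eqref{eq:law} holds and
$h$ solves~$\mathcal L_A$.
\end{proof}

These transformations form the equivalence groupoid~$\mathcal G^\sim$ of the
class. Those with $h=0$ apply to every~$A$ and form its equivalence
group~$G^\sim$. Since $h$ is absent from~\eqref{eq:law},
\emph{$G^\sim$-equivalence and $\mathcal G^\sim$-equivalence of equations
coincide}, and we take $h=0$ from now on.

The functions $\alpha(t)$, $\beta(t)$ and $\gamma(t)$ \emph{can be prescribed
arbitrarily}: put
\[
X^1=e^{\int\alpha\,\mathrm dt},\quad T=\int(X^1)^r\,\mathrm dt,\quad
X^0=\int\beta X^1\,\mathrm dt,\quad U^1=e^{-\int\gamma\,\mathrm dt}.
\]

\section{Determining equations for Lie symmetries}\label{sec:det}

For functions $\tau$, $\chi$, $\phi$ of~$t$ we use the notation of~\cite{BP},
\[
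D(\tau)=\tau\p_t+\tfrac1r\tau_tx\p_x,\quad P(\chi)=\chi\p_x,\quad
I(\phi)=\phi u\p_u,
\]
and we write $\xi=\frac1r\tau_tx+\chi$.

\begin{proposition}\label{pro:det}
The Lie symmetries of $\mathcal L_A$ are the vector fields
$D(\tau)+P(\chi)+I(\phi)+\zeta\p_u$, where $\zeta(t,x)$ solves $\mathcal L_A$
and, for all~$l$,
\begin{equation}\label{eq:det}
\tau A^l_t+\xi A^l_x+(r-l)\xi_xA^l=\delta_{l0}\phi_t-\delta_{l1}\xi_t.
\end{equation}
\end{proposition}

\begin{proof}
The flow of a Lie symmetry consists of transformations~\eqref{eq:trans}.
Differentiating with respect to the flow parameter gives the stated form of the
vector field. Its prolongation has the $u_k$-component
$(\phi-k\xi_x)u_k+\p_x^k\zeta$ and the $u_t$-component
$(\phi-\tau_t)u_t+\phi_tu-\xi_tu_1+\zeta_t$.
Apply the prolongation to $u_t-u_r-\sum_lA^lu_l$ and eliminate~$u_t$.
The terms with~$u_r$ cancel because $\tau_t=r\xi_x$.
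The coefficient of~$u_l$ gives~\eqref{eq:det}, and the remaining terms say that
$\zeta$ solves~$\mathcal L_A$.
\end{proof}

It therefore suffices to find the \emph{essential algebra}~$\gess_A$, which
consists of the symmetries with $\zeta=0$. Below, ``symmetry'' means an element
of~$\gess_A$.

The field $I(1)$ is always a symmetry, and there may be no others up to a factor.
For example, for $u_t=u_r+e^{tx}u$ the equations~\eqref{eq:det} read $\xi_t=0$ and
$(\tau x+\xi t+\tau_t)e^{tx}=\phi_t$, which force $\tau=\chi=\phi_t=0$.
We must classify the \emph{extensions} $\gess_A\supsetneq\langle I(1)\rangle$.

Let $k_2$ be the dimension of the space of $t$-components $\tau$ of symmetries,
and let $1+k_1$ be the dimension of the space of symmetries with $\tau=0$.
An equivalence transformation maps $\gess_A$ onto $\gess_{\tilde A}$ and
multiplies $\tau$ by~$T_t$. Hence $k_1$ and $k_2$ are invariants.

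\section{Group classification}\label{sec:class}

\begin{lemma}\label{lem:straight}
If $Q=D(\tau)+P(\chi)+I(\phi)$ is a symmetry with $\tau\ne0$, then any
equivalence transformation with $\alpha x+\beta=-\xi/\tau$ and
$\gamma=\phi/\tau$ makes the coefficients independent of time.
\end{lemma}

\begin{proof}
This choice gives $Q\tilde x=Q\tilde u=0$. The function
$Q\tilde t=\tau(X^1)^r$ has logarithmic derivative $\tau_t/\tau+r\alpha=0$.
So $Q$ becomes a nonzero constant multiple of~$\p_{\tilde t}$, and
\eqref{eq:det} gives $\tilde A^l_{\tilde t}=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Every equation~\eqref{eq:class} is $G^\sim$-equivalent to an equation from
Table~\ref{tab} whose essential algebra has the listed basis.
The case, and the sign $\varepsilon$ in Case~4b, are uniquely determined,
even up to $\mathcal G^\sim$-equivalence.

For an equation of the form given in Cases~1--5, the listed fields are always
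symmetries. They span $\gess_A$ except precisely in the following situations,
where $a$, $b_0$, $b_1$, $c_l$, $\sigma$ denote constants:
\begin{itemize}\itemsep=0ex
\item in Case~1, when \eqref{eq:C} holds or
$A^l=c_l(x+a)^{l-r}+\delta_{l1}b_1(x+a)+\delta_{l0}b_0$ for all~$l$;
\item in Case~2, when all $c_l$ vanish;
\item in Case~3, when $A^j=c_j\tau^{j/r-1}$ for all~$j$ and
$f=\sigma\tau^{-1/r-1}$, with a nonzero affine function $\tau(t)$,
taken positive in the real case;
\item in Cases~4a and~4b, when $\sigma$ and all $c_j$ vanish.
\end{itemize}
\end{theorem}

\begin{table}[!ht]
\centering
\caption{Lie symmetries of the equations~\eqref{eq:class}.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|l|l|}
\hline
no. & $k_1$ & $k_2$ & Coefficients & Basis of $\gess_A$\\
\hline
0 & 0 & 0 & $A^l=A^l(t,x)$ & $I(1)$\\
1 & 0 & 1 & $A^l=A^l(x)$ & $I(1),\ D(1)$\\
2 & 0 & 2 & $A^l=c_lx^{l-r}$ & $I(1),\ D(1),\ D(t)$\\
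3 & 1 & 0 & $A^j=A^j(t),\ A^1=0,\ A^0=f(t)x$
  & $I(1),\ P(1)+I(\int\! f\,\mathrm dt)$\\
4a & 1 & 1 & $A^j=c_j,\ A^1=0,\ A^0=\sigma x$
  & $I(1),\ D(1),\ P(1)+\sigma I(t)$\\
4b & 1 & 1 & $A^j=c_j,\ A^1=-\varepsilon x,\ A^0=\sigma x$
  & $I(1),\ D(1),\ P(e^{\varepsilon t})+\varepsilon\sigma I(e^{\varepsilon t})$\\
5 & 1 & 2 & $A^l=0$ & $I(1),\ D(1),\ D(t),\ P(1)$\\
\hline
\end{tabular}

\smallskip
{\footnotesize For even $r$ over $\mathbb R$, $\varepsilon=\pm1$.
Otherwise $\varepsilon=1$.}
\end{table}

\begin{proof}
By~\eqref{eq:trans} and~\eqref{eq:law}, condition~\eqref{eq:C} is invariant
under~$G^\sim$.

\medskip\noindent
{\bf I. Condition~\eqref{eq:C} holds.}
Remove $A^1$ by taking $\alpha x+\beta=A^1$. Then remove the $x$-independent
term of the new~$A^0$ by a suitable~$\gamma$. These steps multiply $A^j$ and
$A^0_x$ by nonvanishing factors and lead to $A^j=A^j(t)$, $A^1=0$, $A^0=f(t)x$.
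The system~\eqref{eq:det} now splits into $\chi_t=0$, $\phi_t=\chi f$ and
\begin{equation}\label{eq:decoupled}
\tau_{tt}=0,\qquad
\tau A^j_t+\big(1-\tfrac jr\big)\tau_tA^j=0,\qquad
\tau f_t+\big(1+\tfrac1r\big)\tau_tf=0.
\end{equation}
Thus $k_1=1$, and $\gess_A$ is spanned by $I(1)$, $P(1)+I(\int\! f\,\mathrm dt)$
and the fields $D(\tau)$ with $\tau$ solving~\eqref{eq:decoupled}.

If $f$ and all $A^j$ vanish, we have Case~5. Otherwise \eqref{eq:decoupled}
contains a first-order linear equation for~$\tau$, so $k_2\leqslant1$.
If $k_2=0$, we have Case~3. Solving~\eqref{eq:decoupled} for $A^j$ and~$f$ with
a given $\tau\ne0$ yields the exceptions stated for that case.

If $k_2=1$, apply Lemma~\ref{lem:straight} to $D(\tau)$. Here $\beta=\gamma=0$,
and we take $X^0=0$. By~\eqref{eq:law}, the new $A^j$ do not depend on~$x$ and
the new $A^1$ and $A^0$ are proportional to~$x$. None of them depends on~$t$, so
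\begin{equation}\label{eq:four}
A^j=c_j,\quad A^1=-\kappa x,\quad A^0=\sigma x
\end{equation}
with constants $c_j$, $\kappa$, $\sigma$. The scaling $\tilde t=\lambda^rt$,
$\tilde x=\lambda x$ acts on them by
\begin{equation}\label{eq:scaling}
(\kappa,c_j,\sigma)\mapsto
(\lambda^{-r}\kappa,\ \lambda^{j-r}c_j,\ \lambda^{-r-1}\sigma).
\end{equation}
Hence either $\kappa=0$ or we can make $\kappa=\varepsilon$.
These are Cases~4a and~4b.

Any equation with coefficients~\eqref{eq:four} admits $D(1)$, and its symmetries
with $\tau=0$ are given by $\chi_t=\kappa\chi$, $\phi_t=\sigma\chi$.
These are the listed fields. By the above, they span $\gess_A$ unless
$\sigma$ and all $c_j$ vanish, in which case the equation reduces to Case~5.

\medskip\noindent
{\bf II. Condition~\eqref{eq:C} fails.}
For $\tau=0$, the system~\eqref{eq:det} reads
$\chi A^l_x=\delta_{l0}\phi_t-\delta_{l1}\chi_t$.
If $\chi\ne0$, this implies~\eqref{eq:C}. So $\chi=\phi_t=0$ and $k_1=0$.
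If $k_2=0$, we have Case~0. Otherwise Lemma~\ref{lem:straight} lets us assume
$A=A(x)$, so that $D(1)$ is a symmetry. If every symmetry has constant~$\tau$,
we have Case~1.

Suppose that some symmetry has $\tau_t(t_0)\ne0$. Shift $x$ by a constant so
that $\chi(t_0)=0$, and put $t=t_0$ in~\eqref{eq:det}. We find that
$xA^l_x+(r-l)A^l$ is constant for $l=0$, affine in~$x$ for $l=1$ and zero for
$l\geqslant2$. Therefore, away from $x=0$,
\begin{equation}\label{eq:pole}
A^l=c_lx^{l-r}+\delta_{l1}(b_1x+b_2)+\delta_{l0}b_0
\end{equation}
with constants $c_l$, $b_0$, $b_1$, $b_2$. Some $c_l$ is nonzero because
\eqref{eq:C} fails.

Insert~\eqref{eq:pole} into~\eqref{eq:det}, now for an arbitrary symmetry.
The first summand of~\eqref{eq:pole} contributes $(l-r)c_l\chi x^{l-r-1}$,
and all other terms are polynomial in~$x$. Hence $\chi=0$, and
\eqref{eq:det} is equivalent to
\begin{equation}\label{eq:last}
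\chi=0,\quad b_2\tau_t=0,\quad \tau_{tt}=-rb_1\tau_t,\quad \phi_t=b_0\tau_t.
\end{equation}
Since some symmetry has $\tau_t\ne0$, we get $b_2=0$. Up to the shift of~$x$,
this is the second exceptional form stated for Case~1.
The transformation with $\alpha=b_1$, $X^0=0$ and $\gamma=b_0$ takes any tuple of
this form to $\tilde A^l=c_l(X^1x)^{l-r}=c_l\tilde x^{l-r}$.
This is Case~2. Its algebra is read off from~\eqref{eq:last} with
$b_0=b_1=b_2=0$, provided that some $c_l\ne0$; otherwise it is Case~5.
The first exception for Case~1 comes from Part~I, where $k_1=1$.

\medskip\noindent
{\bf Inequivalence.}
The invariants $(k_1,k_2)$ separate all cases except 4a and~4b.
A transformation between two equations~\eqref{eq:four} with $k_2=1$ takes
$\tau=1$ to a constant. So $X^1=\lambda$ is constant and $\alpha=0$.
Then \eqref{eq:law}, applied to $A^1_x$, $A^j$ and $A^0_x$,
gives~\eqref{eq:scaling}. This preserves the vanishing of~$\kappa$ and,
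for even $r$ over~$\mathbb R$, its sign.
\end{proof}

The theorem and Part~I of its proof give the following criterion.

\begin{corollary}
For every $A$ we have $\dim\gess_A\leqslant4$. Equality holds if and only if
$\mathcal L_A$ is point equivalent to $u_t=u_r$, and this happens if and only if
$A^0_x=A^1_{xx}=0$ and all $A^j$ vanish.
\end{corollary}

\begin{remark}
Table~\ref{tab} is Table~1 of~\cite{BP}, except that the latter has only
$\varepsilon=1$. The proof there normalizes a nonzero structure constant to~$1$
by scaling~$t$. For even $r$ over~$\mathbb R$ we have $T_t=(X^1)^r>0$, so the
sign of this constant cannot be changed. For example, the real equation
$u_t=u_4+u_2+xu_1$ requires $\varepsilon=-1$. The alternative form of Case~4b
in~\cite[Remark~18]{BP}, written with powers of~$|t|$, covers both signs if both
half-lines $t<0$ and $t>0$ are admitted. The maximality condition given
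in~\cite{BP} for Case~1 is sufficient but not necessary, as it also excludes the
tuples~\eqref{eq:pole} with $b_2\ne0$ and some $c_l\ne0$.
\end{remark}

\begin{remark}
The equivalences that remain inside each case are easily read off.
In Case~1, the field $D(1)$ must be mapped into $\langle D(1),I(1)\rangle$,
which means that $X^1$, $X^0$ and $\gamma$ are constant.
In Case~2, \eqref{eq:law} shows that
$\tilde c_l(x+X^0/X^1)^{l-r}-c_lx^{l-r}$ is polynomial in~$x$,
so every $c_l$ is an invariant.
In Case~3, the form of $A^1$ and $A^0$ is preserved exactly when
$\alpha=\beta=0$ and $\gamma=-fX^0/X^1$.
In Cases~4a and~4b, the constants are identified exactly by the
scalings~\eqref{eq:scaling} that fix~$\kappa$.
\end{remark}

\begin{remark}\label{rem:general}
As in~\cite{BP,GLZ}, the theorem also classifies the general equations
$u_t=\sum_{k=0}^rA^ku_k+B$ with $A^r\ne0$ and coefficients depending on $(t,x)$.
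Subtracting a local solution, which exists for instance when the coefficients are
analytic, removes~$B$. A change $\tilde x=X(t,x)$ with $(X_x)^rA^r=1$, preceded
by $t\mapsto-t$ if necessary, gives $A^r=1$. Finally,
$\tilde u=u\exp\big(\frac1r\int\! A^{r-1}\mathrm dx\big)$ gives $A^{r-1}=0$.
No new equivalences between the listed cases arise, because
Proposition~\ref{pro:groupoid} covers all point transformations.
\end{remark}

\section{Conclusion}\label{sec:concl}

The proof in~\cite{BP} finds the possible algebras first and the equations
afterwards. It obtains the groupoid from a chain of wider classes and establishes
uniform semi-normalization. It then proves four lemmas on dimensions, the last of
which uses Lie's classification of Lie algebras of vector fields on the line and a
separate exclusion of~$\mathfrak{sl}_2$. Finally it normalizes a subalgebra, using
its commutation relations, and solves for the coefficients in each case.

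Here the groupoid is computed directly, and the rest is replaced by the
alternative~\eqref{eq:C} and the elementary systems~\eqref{eq:decoupled}
and~\eqref{eq:last}. The dimension bound and the absence of~$\mathfrak{sl}_2$ are
consequences of the result.

The direct computations for orders three and four~\cite{GLZ,HQZ} are closer in
spirit. They require the classification of all time-independent equations, whose
outcome is stated without details in~\cite{GLZ}. They also require the removal of
equivalent cases arising in different branches, which \cite{BP} identifies as the
hard step of that approach. Since \eqref{eq:C} is invariant, our two branches are
disjoint. Time-independent equations have to be examined only when \eqref{eq:C}
fails, and then the pole in~\eqref{eq:pole} settles all orders at once.

\begin{thebibliography}{99}\footnotesize\itemsep=0ex

\bibitem{BG}
Basarab-Horwath P. and G\"ung\"or F.,
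Linearizability for third order evolution equations, arXiv:1612.01111.

\bibitem{BP}
Bihlo A. and Popovych R.O.,
Group classification of linear evolution equations,
{\it J. Math. Anal. Appl.} {\bf 448} (2017), 982--1005, arXiv:1605.09251.
(We refer to the arXiv text.)

\bibitem{BL}
Boyko V.M. and Lokaziuk O.V.,
Group classification and equivalence of two classes of evolution equations
of arbitrary order, arXiv:2611.21124.

\bibitem{GLZ}
G\"ung\"or F., Lahno V.I. and Zhdanov R.Z.,
Symmetry classification of KdV-type nonlinear evolution equations,
{\it J. Math. Phys.} {\bf 45} (2004), 2280--2313, arXiv:nlin/0201063.

\bibitem{HQZ}
Huang Q., Qu C. and Zhdanov R.,
Group classification of linear fourth-order evolution equations,
{\it Rep. Math. Phys.} {\bf 70} (2012), 331--343.

\bibitem{IPS}
Ivanova N.M., Popovych R.O. and Sophocleous C.,
Group analysis of variable coefficient diffusion--convection equations.
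I.~Enhanced group classification, arXiv:0710.2731.

\bibitem{KS}
Kingston J.G. and Sophocleous C.,
On form-preserving point transformations of partial differential equations,
{\it J. Phys.~A} {\bf 31} (1998), 1597--1619.

\bibitem{Mag}
Magadeev B.A.,
On group classification of nonlinear evolution equations,
{\it Algebra i Analiz} {\bf 5} (1993), no.~2, 141--156.

\bibitem{NP}
Nikitin A.G. and Popovych R.O.,
Group classification of nonlinear Schr\"odinger equations,
{\it Ukrainian Math.~J.} {\bf 53} (2001), 1255--1265.

\bibitem{OBP}
Opanasenko S., Boyko V. and Popovych R.O.,
Enhanced group classification of nonlinear diffusion--reaction equations
with gradient-dependent diffusion, arXiv:1804.08776.

\bibitem{Ovs}
Ovsiannikov L.V.,
{\it Group analysis of differential equations},
Academic Press, New York, 1982.

\end{thebibliography}

\end{document}
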